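\documentclass[oneside]{amsart}

\usepackage{geometry}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{thm-restate}
\usepackage{hyperref}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\CSP}{\operatorname{CSP}}
\newcommand{\tp}{\operatorname{tp}}

\newcommand{\bA}{\mathbb A}
\newcommand{\bB}{\mathbb B}
\newcommand{\bC}{\mathbb C}
\newcommand{\bD}{\mathbb D}
\newcommand{\bX}{\mathbb X}
\newcommand{\bY}{\mathbb Y}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title{Deciding Interpretability by Homomorphism Tests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Feller and Pinsker proved that one can decide whether the model-complete cores of two first-order reducts of finitely bounded homogeneous Ramsey structures are bi-interpretable, provided that these cores have no algebraicity and, in the primitive positive case, that the ground structures are transitive. We give a short proof of their theorem in full. Our algorithm never computes a core: it only tests for homomorphisms between structures built from the input. Its correctness uses neither topological groups nor topological monoids or clones. Apart from elementary model theory, we rely only on the basic properties of model-complete cores and on the description of primitive positive definability by polymorphisms.
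\end{abstract}

\maketitle

\section{Introduction}

The constraint satisfaction problem $\CSP(\bC)$ of a relational structure $\bC$ asks which finite structures have a homomorphism to $\bC$. Much of the research on infinite templates $\bC$ concerns first-order reducts of finitely bounded homogeneous structures, the setting of the Bodirsky--Pinsker dichotomy conjecture; see~\cite{Book}. Such a template has a finite description, consisting of the forbidden substructures of a ground structure $\bA$ and of quantifier-free formulas that define $\bC$ in $\bA$. One may therefore ask for algorithms that recognise when two templates are essentially the same.

\subsection{Definability and interpretability}

There are three natural meanings of ``essentially the same'' for each of first-order (fo), existential positive (ep), and primitive positive (pp) logic. Two structures are \emph{interdefinable} if they define the same relations. They are \emph{bi-definable} if this holds after their domains are identified by some bijection. They are \emph{bi-interpretable} if each can be encoded on tuples of the other, in such a way that the two encodings definably undo each other. The last notion is the coarsest, and its pp version still preserves the complexity of the CSP~\cite{TopoBirk}. Bodirsky, Pinsker, and Tsankov~\cite{BPT} showed that ep- and pp-interdefinability are decidable over a Ramsey ground structure.

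\subsection{Model-complete cores}

Each template $\bC$ as above has a canonical representative with the same CSP, its \emph{model-complete core} $\bC'$~\cite{Cores}. For these representatives, Feller and Pinsker obtained decidability of all three versions of bi-interpretability.

\begin{restatable}[Feller and Pinsker {\cite[Theorem~4]{FP}}]{theorem}{MainThm}\label{thm:main}
There is an algorithm for the following problem.
\begin{itemize}
\item \textbf{Given:} First-order reducts $\bC$ of $\bA$ and $\bD$ of $\bB$, where $\bA,\bB$ are finitely bounded homogeneous Ramsey structures, and neither of the model-complete cores $\bC',\bD'$ has algebraicity.
\item \textbf{Question:} Is there an (fo/ep)-bi-interpretation between $\bC'$ and $\bD'$?
\end{itemize}
For transitive $\bA$ and $\bB$, the existence of a pp-bi-interpretation can be decided as well.
\end{restatable}

Their proof, the only one we know of, has two halves. The first decides bi-definability. Building on work of Mottet and Pinsker~\cite{MottetPinsker}, it computes the cores together with ``optimal'' Ramsey ground structures for them, shows that these are unique up to bi-definability, and compares them using canonical functions and the algorithm of~\cite{BPT}. The second half passes to bi-interpretability. It shows that topological isomorphisms are induced by bijections, first for automorphism groups following Rubin~\cite{Rubin}, then for endomorphism monoids by extending a theorem of Bodirsky and Junker~\cite{BodirskyJunker}, and finally for polymorphism clones by a theorem of Behrisch and Vargas-Garc\'{i}a~\cite{BVG}.

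\subsection{Our contributions}

We keep the division into two halves and replace each by a direct argument.

\subsubsection{Bi-definability without computing cores}

The main observation is that adding ep- or pp-definable relations commutes with taking the core. Consequently, $\bC'$ and $\bD'$ are bi-definable exactly when $\bC$ and $\bD$ \emph{themselves} have homomorphically equivalent definable expansions (Lemma~\ref{lem:expansions}). Feller and Pinsker also match definable expansions, but they expand the cores. Expanding the input instead removes the need to compute the cores, to give them Ramsey ground structures, and to prove anything about the uniqueness of the latter.

It remains to list the expansions and to test for homomorphisms. One test (Proposition~\ref{prop:hom}) does both jobs. That test is an instance of the canonical function method of~\cite{BPT}, and we claim no novelty for it. Its labellings come from the reduction to finite-domain CSPs of Bodirsky and Mottet~\cite{BodirskyMottet}, and homomorphism problems for definable structures were treated by similar means in~\cite{KKOT,KLOT}. We prove it from the definition of the Ramsey property. The definability algorithm of~\cite{BPT} then follows by applying the test to a disjoint union, which avoids the Ramsey theorems for products and for expansions by constants used there.

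\subsubsection{From bi-interpretability to bi-definability}

That bi-interpretable structures without algebraicity are fo-bi-definable goes back to Rubin~\cite{Rubin}; see also Nies and Paolini~\cite{NiesPaolini}. Our proof (Lemma~\ref{lem:bijection}) uses the entanglement relation of~\cite[Section~5.1]{FP}. We apply it to both interpretations at once, and then two short claims produce the bijection. The ep and pp cases need no lifting to monoids or clones. Orbits of a core are pp-definable, so the ep case is immediate, and the pp case takes a single formula (Proposition~\ref{prop:intdef}).

\subsection{Discussion}

As in~\cite{FP}, the algorithm for bi-definability needs no assumption on algebraicity or transitivity (Theorem~\ref{thm:bidef}). Proposition~\ref{prop:intdef} is also the step by which~\cite{FP} derives smoothness of bi-interpretability from smoothness of bi-definability, so it shortens that proof too. We do not recover the computation of the core or the results on endomorphism monoids in~\cite{FP}. These are of independent interest, but Theorem~\ref{thm:main} does not require them.

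\subsection{Organization of the paper}

Section~\ref{sect:prelims} fixes notation and states the two results we quote. Section~\ref{sect:hom} contains the homomorphism test. Section~\ref{sect:bidef} uses it to decide bi-definability of cores, and Section~\ref{sect:biint} completes the proof of Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sect:prelims}

\subsection{Structures and symmetries}

Structures $\bA,\bB,\dots$ are countable and have finite relational signatures. Their domains are $A,B,\dots$, and maps act on tuples coordinatewise. \emph{Orbits} of $\bA$ are orbits of $\Aut(\bA)$ on tuples, and unions of orbits of the same arity are called \emph{invariant}. The structure $\bA$ is \emph{$\omega$-categorical} if each $A^n$ has finitely many orbits, and \emph{transitive} if $A$ is one orbit. It has \emph{no algebraicity} if, for every finite tuple $a$, each element not occurring in $a$ has an infinite orbit under the stabiliser of $a$.

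A \emph{polymorphism} of $\bC$ is a homomorphism $\bC^m\to\bC$. Two structures are \emph{homomorphically equivalent} if there are homomorphisms in both directions. A structure is a \emph{model-complete core} if each of its endomorphisms agrees with some automorphism on any given finite set.

\subsection{Model theory}

Formulas built from atomic ones by $\exists,\wedge$ are \emph{pp}; those built by $\exists,\wedge,\vee$ are \emph{ep}. Homomorphisms preserve both kinds. Equality and $\bot$ count as atomic. (Allowing $\bot$ makes no difference for the cores in Theorem~\ref{thm:main}: there it is equivalent to the pp-sentence asserting that two different orbits of pairs meet.) We quote two standard results, both also found in~\cite{Book}.

\begin{theorem}[Bodirsky and Ne\v{s}et\v{r}il~\cite{BN}]\label{thm:BN}
A relation is pp-definable in an $\omega$-categorical structure if and only if all polymorphisms preserve it.
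\end{theorem}

\begin{theorem}[Bodirsky~\cite{Cores}]\label{thm:cores}
Every $\omega$-categorical structure $\bC$ is homomorphically equivalent to an $\omega$-categorical model-complete core $\bC'$, which is unique up to isomorphism. All orbits of $\bC'$ are pp-definable in $\bC'$.
\end{theorem}

In particular, the invariant, the fo-definable, and the ep-definable relations of $\bC'$ coincide.

Let $L\in\{\mathrm{fo},\mathrm{ep},\mathrm{pp}\}$. A bijection $\theta\colon C\to D$ is an \emph{$L$-bi-definition} of $\bC$ and $\bD$ if $\theta$ and $\theta^{-1}$ send $L$-definable relations to $L$-definable relations. By substitution of formulas, it suffices to check this for the relations in the two signatures. An \emph{$L$-interpretation} of $\bD$ in $\bC$ is a partial surjection $\Gamma$ from some $C^d$ onto $D$ under which every relation defined by an atomic formula has an $L$-definable preimage. An \emph{$L$-bi-interpretation} consists of $L$-interpretations $\Gamma$ of $\bD$ in $\bC$ and $\Delta$ of $\bC$ in $\bD$ such that the graphs of the composites $\Delta\circ\Gamma$ and $\Gamma\circ\Delta$ are $L$-definable in $\bC$ and $\bD$, respectively. If $\theta$ is an $L$-bi-definition, then $(\theta,\theta^{-1})$ is an $L$-bi-interpretation.

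A structure $\bA$ is \emph{homogeneous} if all isomorphisms between its finite substructures extend to automorphisms. In that case a countable structure embeds into $\bA$ as soon as its finite substructures do, since embeddings can be extended one point at a time. It is \emph{finitely bounded} if there are finitely many finite structures, its \emph{bounds}, such that a finite structure embeds into $\bA$ exactly when no bound embeds into it.

Let $\bA$ be finitely bounded and homogeneous. The \emph{type} $\tp(a)$ of $a\in A^n$ is the set of atomic formulas in $z_1,\dots,z_n$ that $a$ satisfies. Types correspond to orbits, and the types of $n$-tuples can be listed from the bounds. Thus an invariant relation can be stored as a finite list of types. A \emph{first-order reduct} of $\bA$ is a structure on $A$ with invariant relations. More generally, $\bX$ is \emph{definable over $\bA$} if $X$ is an invariant subset of some $A^d$ and its $k$-ary relations are invariant as subsets of $A^{dk}$. Algorithms receive $\bA$ through its bounds, and the other structures through lists of types or, equivalently, quantifier-free formulas. All hypotheses on the input are promises.

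\subsection{Ramsey theory}

A homogeneous structure $\bA$ is \emph{Ramsey} if for every orbit $O\subseteq A^n$, every finite $F\subseteq A$, and every number of colours there is a finite $F'\subseteq A$ with the following property: for each colouring $\chi$ of $O$ there is $g\in\Aut(\bA)$ such that $gF\subseteq F'$ and $\chi\circ g$ is constant on $O\cap F^n$. This is the definition by embeddings used in~\cite{FP}, since the tuples of $O$ correspond to the embeddings of one finite substructure. As usual, it extends to several orbits.

\begin{lemma}\label{lem:ramsey}
Let $\bA$ be homogeneous and Ramsey, let $\chi$ be a finite colouring of an invariant set $W\subseteq A^n$, and let $F\subseteq A$ be finite. Then for some $g\in\Aut(\bA)$, the colour $\chi(gx)$ of $x\in W\cap F^n$ depends only on the orbit of $x$.
\end{lemma}

\begin{proof}
Let $O_1,\dots,O_r$ be the orbits in $W$. Put $F_0=F$, and let $F_i$ be the set provided by the Ramsey property for $O_i$ and $F_{i-1}$. For $i=r,\dots,1$ in turn, choose $g_i\in\Aut(\bA)$ such that $g_iF_{i-1}\subseteq F_i$ and $\chi\circ g_r\cdots g_i$ is constant on $O_i\cap F_{i-1}^n$. Take $g=g_r\cdots g_1$.
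\end{proof}

\section{On homomorphisms}\label{sect:hom}

\subsection{The test}

\begin{proposition}\label{prop:hom}
There is an algorithm for the following problem.
\begin{itemize}
\item \textbf{Given:} Finitely bounded homogeneous structures $\bA,\bB$ with $\bA$ Ramsey, a structure $\bX$ definable over $\bA$, and a first-order reduct $\bD$ of $\bB$ in the signature of $\bX$.
\item \textbf{Question:} Is there a homomorphism $\bX\to\bD$?
\end{itemize}
\end{proposition}

\begin{proof}
Fix $N\geq 3$ larger than all arities of $\bB$ and $\bD$ and than the sizes of all bounds of $\bB$. For an $N$-tuple $x$ and a map $s\colon\{1,\dots,N\}\to\{1,\dots,N\}$, write $x_s=(x_{s(1)},\dots,x_{s(N)})$. For a type $q=\tp(b)$, write $q_s=\tp(b_s)$. A \emph{labelling} assigns to each $x\in X^N$ the type $t(x)$ of an $N$-tuple of $\bB$, such that:
\begin{itemize}
\item[(i)] $t(x_s)=t(x)_s$ for all $x$ and $s$;
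\item[(ii)] if $x$ begins with a tuple in $R^{\bX}$, for some symbol $R$, then the tuples of type $t(x)$ begin with a tuple in $R^{\bD}$.
\end{itemize}
Call $t$ \emph{invariant} if it is constant on each $\Aut(\bA)$-orbit in $X^N$. An invariant labelling is a map between two finite computable sets of types, subject to finitely many computable conditions. Its existence is therefore decidable. We show that one exists if and only if there is a homomorphism $\bX\to\bD$.

A homomorphism $f$ gives the labelling $t(x)=\tp(f(x))$. Choose a finite $F\subseteq A$ such that each orbit in $X^N$ has a member with all coordinates in $F$, and apply Lemma~\ref{lem:ramsey} to the colouring $t$ to obtain $g$. Define $t^*(x)=t(gx')$, where $x'$ is any member of the orbit of $x$ with coordinates in $F$. Then $t^*$ is well defined and constant on orbits. It satisfies~(ii) because $R^{\bX}$ is invariant. It satisfies~(i) because $x'_s$ has coordinates in $F$ and lies in the orbit of $x_s$.

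Conversely, let $t$ be a labelling. For each relation symbol $S$ of $\bB$, and also for equality, declare $S(x_1,\dots,x_k)$ true on $X$ if $S(z_1,\dots,z_k)\in t(x_1,\dots,x_k,x_k,\dots,x_k)$. By~(i), the statements declared true about the entries of any $x\in X^N$ are exactly those recorded in $t(x)$. So any $N$ elements behave like a tuple of $\bB$. By the choice of $N$, the declared equality is an equivalence relation compatible with the declared relations, and no bound of $\bB$ embeds into the quotient structure $\bY$. Hence $\bY$ embeds into $\bB$. The resulting map $f\colon X\to B$ satisfies $\tp(f(x))=t(x)$ for all $x\in X^N$, so it is a homomorphism $\bX\to\bD$ by~(ii).
\end{proof}

\subsection{Listing the definable relations}

\begin{corollary}[Bodirsky, Pinsker, and Tsankov~\cite{BPT}]\label{cor:list}
Given $k\geq1$ and a first-order reduct $\bC$ of a finitely bounded homogeneous Ramsey structure $\bA$, one can compute the finite list of all $k$-ary (ep/pp)-definable relations of $\bC$.
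\end{corollary}

\begin{proof}
The ep-definable relations are the finite unions of pp-definable ones, and all are invariant under $\Aut(\bA)$. It thus suffices to decide whether a given non-empty invariant $R\subseteq A^k$ is pp-definable in $\bC$. Let $O_1,\dots,O_m$ be the orbits of $\bA$ contained in $R$, and put $P=O_1\times\dots\times O_m$. Regard $p\in P$ as a matrix with columns $p^1,\dots,p^m\in A^k$ and rows $p_1,\dots,p_k\in A^m$. We claim that $R$ is not pp-definable if and only if
\begin{equation}\label{eq:violate}
\text{for every $p\in P$ there is a homomorphism $f_p\colon\bC^m\to\bC$ with } (f_p(p_1),\dots,f_p(p_k))\notin R.
\end{equation}
Any such $f_p$ violates $R$, so~\eqref{eq:violate} excludes a pp-definition. Conversely, if $R$ is not pp-definable, then Theorem~\ref{thm:BN} gives a polymorphism $f$ and $r^1,\dots,r^n\in R$ with $f(r^1,\dots,r^n)\notin R$. Given $p\in P$, write $r^j=g_jp^{i_j}$ with $g_j\in\Aut(\bA)$, and take $f_p(x_1,\dots,x_m)=f(g_1x_{i_1},\dots,g_nx_{i_n})$.

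Now let $\bX$ be the disjoint union of copies of $\bC^m$ indexed by $P$, with domain $P\times A^m$, expanded by the relation
\[
M=\{((p,p_1),\dots,(p,p_k)) \mid p\in P\}.
\]
This structure is definable over $\bA$, and its description is computable. Condition~\eqref{eq:violate} says precisely that $\bX$ has a homomorphism to the expansion of $\bC$ in which $M$ denotes $A^k\setminus R$. Proposition~\ref{prop:hom} decides this.
\end{proof}

\section{On bi-definability}\label{sect:bidef}

Let $\bC,\bD$ be $\omega$-categorical structures with disjoint signatures $\tau,\sigma$, and let $L\in\{\mathrm{ep},\mathrm{pp}\}$. An \emph{$L$-expansion} of either structure is an expansion to the signature $\tau\cup\sigma$ by $L$-definable relations.

\begin{lemma}\label{lem:expansions}
The model-complete cores $\bC',\bD'$ are $L$-bi-definable if and only if some $L$-expansion of $\bC$ is homomorphically equivalent to some $L$-expansion of $\bD$.
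\end{lemma}

\begin{proof}
Let $\varphi$ assign to each symbol of $\sigma$ an $L$-formula over $\tau$ of the same arity. Write $\bC[\varphi]$ and $\bC'[\varphi]$ for the expansions that $\varphi$ defines. Since homomorphisms preserve $L$-formulas, $\bC[\varphi]$ and $\bC'[\varphi]$ are homomorphically equivalent, and $\bC'[\varphi]$ has the same endomorphisms and automorphisms as $\bC'$. Hence $\bC'[\varphi]$ is the model-complete core of $\bC[\varphi]$. Likewise $\bD'[\psi]$ is the model-complete core of $\bD[\psi]$, whenever $\psi$ assigns $L$-formulas over $\sigma$ to the symbols of $\tau$. By the uniqueness in Theorem~\ref{thm:cores},
\[
\bC[\varphi]\text{ and }\bD[\psi]\text{ are homomorphically equivalent}\iff \bC'[\varphi]\cong\bD'[\psi].
\]
Finally, a bijection is an $L$-bi-definition of $\bC'$ and $\bD'$ exactly when it is an isomorphism $\bC'[\varphi]\to\bD'[\psi]$ for some $\varphi$ and $\psi$.
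\end{proof}

\begin{theorem}[Feller and Pinsker {\cite[Theorem~6]{FP}}]\label{thm:bidef}
Given first-order reducts $\bC,\bD$ of finitely bounded homogeneous Ramsey structures $\bA,\bB$, one can decide whether $\bC'$ and $\bD'$ are (fo/ep/pp)-bi-definable.
\end{theorem}

\begin{proof}
For cores the fo and ep cases coincide, so let $L\in\{\mathrm{ep},\mathrm{pp}\}$. Rename symbols to make the signatures disjoint. Use Corollary~\ref{cor:list} to list the finitely many $L$-expansions of $\bC$ and of $\bD$. These are first-order reducts of $\bA$ and $\bB$, respectively, so Proposition~\ref{prop:hom} tests each pair for homomorphisms in both directions. By Lemma~\ref{lem:expansions}, the answer is yes exactly when some pair passes both tests.
\end{proof}

\section{On bi-interpretability}\label{sect:biint}

\subsection{Finding the bijection}

Let $(\Gamma,\Delta)$ be an fo-bi-interpretation of structures $\bC,\bD$ with disjoint domains. Each $g\in\Aut(\bC)$ induces an automorphism $g^\Gamma$ of $\bD$ by $g^\Gamma(\Gamma(u))=\Gamma(gu)$. Similarly, each $h\in\Aut(\bD)$ induces $h^\Delta\in\Aut(\bC)$. The surjection $\Delta\circ\Gamma$ has a definable graph and so commutes with $g$, which gives $(g^\Gamma)^\Delta=g$. Symmetrically, $(h^\Delta)^\Gamma=h$. We may therefore identify $\Aut(\bC)$ and $\Aut(\bD)$ with one group $G$, which acts on both $C$ and $D$ and commutes with $\Gamma$ and $\Delta$.

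\begin{lemma}[after Rubin~\cite{Rubin}]\label{lem:bijection}
If $\bC$ and $\bD$ have no algebraicity, then some bijection $\theta\colon C\to D$ commutes with $G$.
\end{lemma}

\begin{proof}
For $x\in C$ and $y\in D$, write $x\prec y$ if $x$ occurs in every tuple of $\Gamma^{-1}(y)$, and $y\prec x$ if $y$ occurs in every tuple of $\Delta^{-1}(x)$. The relation $\prec$ is $G$-invariant. Every element has finitely many predecessors, because $\Gamma$ and $\Delta$ are surjective. We prove two claims, which by symmetry also hold with $C$ and $D$ exchanged.

(a) \emph{Every $x\in C$ has a successor.} Write $x=\Delta(y_1,\dots,y_e)$. If no $y_i$ is a successor of $x$, choose tuples $u_i\in\Gamma^{-1}(y_i)$ in which $x$ does not occur. The stabiliser of $(u_1,\dots,u_e)$ fixes every $y_i$, and hence $x$. This contradicts the absence of algebraicity.

(b) \emph{If $x\prec y\prec x'$ with $x,x'\in C$, then $x=x'$.} The predecessors of predecessors of $x'$ form a finite set which contains $x$ and is preserved by the stabiliser of $x'$. As there is no algebraicity, $x=x'$.

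By~(a), choose $\theta\colon C\to D$ and $\eta\colon D\to C$ with $x\prec\theta(x)$ and $y\prec\eta(y)$ for all $x,y$. By~(b), these maps are mutually inverse. For $g\in G$ we have $gx\prec g\theta(x)\prec\eta(g\theta(x))$. So~(b) gives $gx=\eta(g\theta(x))$, that is, $\theta(gx)=g\theta(x)$.
\end{proof}

\subsection{Defining the relations}

\begin{proposition}\label{prop:intdef}
Let $\bC,\bD$ be $\omega$-categorical model-complete cores without algebraicity. If they are fo-bi-interpretable, then they are ep-bi-definable. If they are pp-bi-interpretable and $\bC$ is transitive, then they are pp-bi-definable.
\end{proposition}

\begin{proof}
Let $(\Gamma,\Delta)$ be the bi-interpretation, and take $\theta$ from Lemma~\ref{lem:bijection}. It matches the invariant relations of $\bC$ with those of $\bD$. In a core these are the ep-definable relations, which proves the first statement.

For the second, choose $x_0$ and $u_0$ with $\Gamma(u_0)=\theta(x_0)$, and let $O$ be the orbit of $(x_0,u_0)$. It is pp-definable in $\bC$ by Theorem~\ref{thm:cores}. Every $(x,u)\in O$ satisfies $\Gamma(u)=\theta(x)$, and by transitivity every $x\in C$ is the first entry of a member of $O$. Hence, for each $k$-ary relation $S$ of $\bD$, the relation $\theta^{-1}(S)$ is pp-defined in $\bC$ by
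\[
\exists u_1\cdots\exists u_k\,\Bigl((u_1,\dots,u_k)\in\Gamma^{-1}(S)\;\wedge\;\bigwedge_{i=1}^k (x_i,u_i)\in O\Bigr).
\]
Since $\theta$ commutes with $G$, the structure $\bD$ is transitive too. The same argument, with $\Delta$ and $\theta^{-1}$, shows that $\theta(R)$ is pp-definable in $\bD$ for each relation $R$ of $\bC$.
\end{proof}

\MainThm*

\begin{proof}
An ep-bi-definition gives an ep-bi-interpretation, which is in particular an fo-bi-interpretation. So by Proposition~\ref{prop:intdef}, both fo- and ep-bi-interpretability of $\bC',\bD'$ are equivalent to their ep-bi-definability. Theorem~\ref{thm:bidef} decides the latter.

Now let $\bA$ be transitive. We check that $\bC'$ is transitive. Fix homomorphisms $f\colon\bC'\to\bC$ and $h\colon\bC\to\bC'$. Given $x,x'\in C'$, choose $g\in\Aut(\bA)$ with $gf(x)=f(x')$. Then $hgf(x)=hf(x')$. The endomorphisms $hgf$ and $hf$ of the core $\bC'$ preserve orbits, so $x$ and $x'$ lie in the same orbit. By Proposition~\ref{prop:intdef}, pp-bi-interpretability of $\bC',\bD'$ is therefore equivalent to their pp-bi-definability, and Theorem~\ref{thm:bidef} applies again.
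\end{proof}

\end{document}
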